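\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mydef}[thm]{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dvr}{div}
\DeclareMathOperator{\curl}{curl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tder}{\partial_t}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Es}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\io}{\int_\Omega}

\title[Uniqueness and nonuniqueness for magnetic fluids]{Regularity and a sharp uniqueness threshold for a diffuse interface model for magnetic fluids in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

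\begin{document}

\begin{abstract}
We study a Navier--Stokes--Cahn--Hilliard system coupled to a gradient flow for the magnetization, for which Kalousek, Mitra and Schl\"omerkemper constructed global weak solutions. In planar domains we prove that every weak solution satisfies the energy identity and is strong for positive times. The solution is unique if $|\nabla M_0|^2\log(2+|\nabla M_0|)$ is integrable, where $M_0$ is the initial magnetization. The power of the logarithm is optimal. For every smooth exchange coefficient with a nondegenerate local maximum we find a datum that satisfies the condition with all smaller powers and generates a continuum of weak solutions.
\end{abstract}

\maketitle

\noindent{\bf Key words}. Cahn--Hilliard equations, diffuse interface model, magnetization, Navier--Stokes equations, nonuniqueness, strong solution, uniqueness.
\smallskip\\
\noindent{\bf AMS subject classifications}. Primary: 35Q35. Secondary: 35A02, 35B65, 35D30, 76D05.

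\section{Introduction}

This article concerns the well-posedness of a model for two partially miscible, incompressible magnetic fluids. The fluids fill a bounded domain $\Omega\subset\R^2$ of class $C^{1,1}$. For $T>0$ we put $Q_T=\Omega\times(0,T)$ and $\Sigma_T=\partial\Omega\times(0,T)$. The unknowns are the velocity $v:Q_T\to\R^2$, the pressure $p$, the magnetization $M:Q_T\to\R^3$, the order parameter $\phi$ and the chemical potential $\mu$. They solve
\begin{equation}\label{system}
\begin{alignedat}{2}
\tder v+(v\cdot\nabla)v-\nu\Delta v+\nabla p&=\mu\nabla\phi-(\nabla M)^\top H,\qquad \dvr v=0\quad&&\text{ in }Q_T,\\
\tder M+(v\cdot\nabla)M&=H:=\dvr(\xi(\phi)\nabla M)-\xi(\phi)W'(M)\quad&&\text{ in }Q_T,\\
\tder\phi+v\cdot\nabla\phi&=\Delta\mu&&\text{ in }Q_T,\\
\mu&=-\eta\Delta\phi+F'(\phi)+\xi'(\phi)e(M)&&\text{ in }Q_T,\\
v=0,\quad\partial_nM&=0,\quad\partial_n\phi=\partial_n\mu=0&&\text{ on }\Sigma_T,\\
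(v,M,\phi)(\cdot,0)&=(v_0,M_0,\phi_0)&&\text{ in }\Omega.
\end{alignedat}
\end{equation}
Here $\nu,\eta,\alpha>0$ are constants, $\xi$ is the phase dependent exchange coefficient, and
\[
F(\phi)=\frac{(\phi^2-1)^2}{4\eta},\qquad W(M)=\frac{(|M|^2-1)^2}{4\alpha^2},\qquad e(M)=\frac12|\nabla M|^2+W(M).
\]

System \eqref{system} was derived by Kalousek, Mitra and Schl\"omerkemper \cite{KMS1}, who proved that every datum of finite energy generates a global weak solution. We have two main results. Theorem~\ref{Thm:Main} shows that in two dimensions all weak solutions are strong for $t>0$, and that they are unique if
\begin{equation}\label{LlogL}
\io|\nabla M_0|^2\log^\gamma(2+|\nabla M_0|)<\infty
\end{equation}
holds with $\gamma=1$. Theorem~\ref{Thm:Non} shows that uniqueness can fail when \eqref{LlogL} holds for every $\gamma<1$. In particular, it can fail in the energy class.

Both theorems are stated in Section~\ref{sec:results}, together with an outline of the proofs. Section~\ref{sec:reg} contains estimates valid for all weak solutions. The theorems are proved in Sections~\ref{sec:uniq} and~\ref{sec:non}. Section~\ref{sec:comments} lists some questions that remain open, and the appendix collects the standard tools we use.

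We now describe the related literature. Without magnetization, \eqref{system} is the Navier--Stokes--Cahn--Hilliard system. Its two-dimensional regularity and uniqueness theory is developed in \cite{Boyer,Abels,GMT}. For a single fluid one obtains a system of the type studied by Lin and Liu \cite{LinLiu}, and uniqueness of planar weak solutions to a magnetoviscoelastic extension is proved in \cite{SZ}. None of these models has the term $\xi'(\phi)|\nabla M|^2$ in a chemical potential. The energy bounds this term only in $L^1(\Omega)$.

The closest earlier work is \cite{KMS2}, which extends \cite{KMS1} to unmatched densities and singular potentials in two and three dimensions. There Gr\"oger's estimate \cite{Groger} is used to obtain $M\in L^2(0,T;W^{1,p})$ and $\phi\in L^2(0,T;W^{2,2p/(p+2)})$ for some $p>2$. It is pointed out in \cite[Section 1.4]{KMS2} that the available regularity is not enough to prove uniqueness in two dimensions. We know of no earlier result on uniqueness, nonuniqueness or global strong solutions for \eqref{system} with nonconstant $\xi$.

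Several of our ideas have predecessors. The use of Gr\"oger's estimate comes from \cite{KMS2}. Comparing two solutions in norms below the energy level follows \cite{LTX,GMT}. Our singular datum is a variant of Frehse's discontinuous map \cite{Frehse}. The principle that an instability of infinite strength at $t=0$ produces nonuniqueness underlies \cite{JS,Vishik,ABC}, where the instability is self-similar. Ours is not, and we follow it with an invariant cone, a device known from the theory of inertial manifolds \cite{MPS}. No external force is used.

\section{Functional framework, main results and ideas of their proofs}\label{sec:results}

We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p=L^p(\Omega)$ and $W^{k,p}=W^{k,p}(\Omega)$, for scalar and vector valued functions alike. The closures of the solenoidal fields of class $C_c^\infty(\Omega)$ in $L^2$ and $W^{1,2}$ are $L^2_{\dvr}$ and $V$. The latter is normed by $\|\nabla\cdot\|_2$. We set
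\[
W^{2,2}_n=\{u\in W^{2,2}:\partial_nu=0\text{ on }\partial\Omega\},\qquad X=\Bigl\{\chi\in W^{1,2}:\io\chi=0\Bigr\}.
\]
If $\chi\in(W^{1,2})'$ vanishes on constants, $N\chi\in X$ denotes the weak solution of $-\Delta N\chi=\chi$ with zero Neumann data. We put $(\chi,\tilde\chi)_{-1}=\io\nabla N\chi\cdot\nabla N\tilde\chi$ and $\|\chi\|_{-1}=\|\nabla N\chi\|_2$. We often use
\begin{equation}\label{interp}
\|\chi\|_2^2\leq\|\nabla\chi\|_2\|\chi\|_{-1}\quad(\chi\in X),\qquad\|f\|_4^2\leq C\|f\|_2\|f\|_{1,2}\quad(f\in W^{1,2}).
\end{equation}
The triple $U=(v,M,\phi)$ is measured in the spaces
\[
\Es=L^2_{\dvr}\times W^{1,2}\times W^{1,2},\qquad\Hs=V'\times L^2\times(W^{1,2})'.
\]
The energy and the dissipation are
\[
E(U)=\io\Bigl(\frac12|v|^2+\xi(\phi)e(M)+\frac\eta2|\nabla\phi|^2+F(\phi)\Bigr),\qquad\D=\nu\|\nabla v\|_2^2+\|H\|_2^2+\|\nabla\mu\|_2^2.
\]
Throughout the article we assume
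\begin{equation}\label{XiAssum}
\xi\in C^2(\R),\qquad0<c_1\leq\xi\leq c_2,\qquad|\xi'|+|\xi''|\leq c_3.
\end{equation}
This asks for one more derivative than \cite{KMS1}. It holds for the regularized Heaviside function proposed there.

\begin{mydef}\label{DefWS}
Let $U_0\in\Es$. A weak solution to \eqref{system} is a quadruple $(v,M,\phi,\mu)$ such that $U=(v,M,\phi)$ is weakly continuous from $[0,T]$ to $\Es$,
\begin{gather*}
v\in L^2(0,T;V),\quad M\in W^{1,2}(0,T;L^{3/2}),\quad\mu\in L^2(0,T;W^{1,2}),\quad H\in L^2(Q_T),
\end{gather*}
and the identities
\begin{align}
\ddt\io v\cdot w+\io\bigl((v\cdot\nabla)v\cdot w+\nu\nabla v\cdot\nabla w\bigr)&=-\io\bigl(\phi\nabla\mu\cdot w+H\cdot(w\cdot\nabla)M\bigr),\label{Wv}\\
\io\bigl(\tder M+(v\cdot\nabla)M\bigr)\cdot\Psi&=-\io\xi(\phi)\bigl(\nabla M\cdot\nabla\Psi+W'(M)\cdot\Psi\bigr),\label{WM}\\
\ddt\io\phi\chi+\io(v\cdot\nabla\phi)\chi&=-\io\nabla\mu\cdot\nabla\chi,\label{Wphi}\\
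\io\mu\chi&=\io\bigl(\eta\nabla\phi\cdot\nabla\chi+(F'(\phi)+\xi'(\phi)e(M))\chi\bigr)\label{Wmu}
\end{align}
hold as distributions on $(0,T)$ for all $w\in V\cap W^{2,2}$, $\Psi\in W^{1,2}$ and $\chi\in W^{1,2}\cap L^\infty$. Moreover,
\begin{equation}\label{Init}
\lim_{t\to0_+}\|U(t)-U_0\|_\Es=0.
\end{equation}
\end{mydef}

This is the notion of \cite{KMS1}, with the finiteness of the dissipation, $H\in L^2(Q_T)$, made explicit. By \cite[Theorem 2.2 and Section 5.2]{KMS1}, \emph{a weak solution in this sense exists for every $T>0$ and $U_0\in\Es$.} The mean of $\phi$ is conserved. Since $U$ determines $\mu$, we also call $U$ a weak solution.

\begin{thm}\label{Thm:Main}
Let $T>0$, let $\Omega\subset\R^2$ be a bounded domain of class $C^{1,1}$, and assume \eqref{XiAssum}. Let $U$ be any weak solution with datum $U_0\in\Es$.
\begin{enumerate}
\item[(i)] We have $U\in C([0,T];\Es)$, $M,\phi\in L^2(0,T;W^{2,2}_n)$ and
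\begin{equation}\label{EnId}
E(U(t))+\int_0^t\D=E(U_0)\qquad\text{for all }t\in[0,T].
\end{equation}
\item[(ii)] For every $\tau\in(0,T)$,
\begin{equation}\label{Strong}
\begin{gathered}
v\in L^\infty(\tau,T;V)\cap L^2(\tau,T;W^{2,2})\cap W^{1,2}(\tau,T;L^2),\\
M,\phi\in L^\infty(\tau,T;W^{2,2}_n)\cap W^{1,2}(\tau,T;W^{1,2}),\qquad\mu\in L^\infty(\tau,T;W^{1,2}).
\end{gathered}
\end{equation}
One may take $\tau=0$ if $v_0\in V$, $M_0,\phi_0\in W^{2,2}_n$ and $-\eta\Delta\phi_0+F'(\phi_0)+\xi'(\phi_0)e(M_0)\in W^{1,2}$.
\item[(iii)] If \eqref{LlogL} holds with $\gamma=1$, then $U$ is the only weak solution with datum $U_0$. Without this condition, any weak solution that agrees with $U$ at a time $\tau>0$ agrees with it on $[\tau,T]$.
\end{enumerate}
\end{thm}

\begin{thm}\label{Thm:Non}
Let $T$, $\Omega$ and $\xi$ be as in Theorem~\ref{Thm:Main}. Suppose that $\xi$ is of class $C^3$ near a point $\phi_*\in\R$ with
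\begin{equation}\label{Max}
\xi'(\phi_*)=0,\qquad\xi''(\phi_*)<0.
\end{equation}
Then there is $M_0\in W^{1,2}$ with $|M_0|=1$, satisfying \eqref{LlogL} for every $\gamma<1$, such that \eqref{system} has a continuum of distinct weak solutions with datum $(0,M_0,\phi_*)$. The map $M_0$ can be chosen arbitrarily close in $W^{1,2}$ to a constant.
\end{thm}

By Theorem~\ref{Thm:Main}, all these solutions satisfy the energy identity and are strong for $t>0$. Examples for \eqref{Max} are $\xi(s)=1+e^{-s^2}$ with $\phi_*=0$, and $\xi(s)=2+\sin(\pi s/2)$ with $\phi_*=1$. In the second example the initial energy can be arbitrarily small.

\medskip
\noindent\textbf{Ideas of proof.} At a fixed time, the definitions of $H$ and $\mu$ form an elliptic system for $(M,\phi)$ with quadratic growth in the gradient. We apply Gr\"oger's estimate in a scale invariant way and obtain a $W^{2,2}$ bound that is \emph{linear} in $\sqrt\D$. When two solutions are compared, with $\psi=\phi_1-\phi_2$, this bound handles every term except $\io|\nabla M|^2\psi^2$. By Trudinger's inequality, that term can be absorbed if $|\nabla M|^2\log(2+|\nabla M|)$ is equi-integrable in time. We prove this by propagating a whole class of weighted integrals of $|\nabla M|^2$, with a constant independent of the weight.

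The same term causes nonuniqueness. Linearizing the Cahn--Hilliard equation at $\phi_*$ gives, to leading order,
\[
\tder\psi=\Delta\bigl(-\eta\Delta\psi-\beta|\nabla M|^2\psi\bigr),\qquad\beta=-\tfrac12\xi''(\phi_*)>0.
\]
We take $|\nabla M_0|^2$ to be a large multiple of the Hardy weight $|x|^{-2}\log^{-2}(1/|x|)$. At time $t$ the magnetization has been smoothed only at length $\sqrt t$, while the fourth order equation reacts at that length within time $t^2$. We show that the linearized operator has an isolated unstable mode with growth rate at least $t^{-15/8}$, which is not integrable at $0$. An invariant cone transfers this growth to the nonlinear system. A shooting argument then yields solutions that leave $\phi_*$ at $t=0$.

\section{Estimates for weak solutions}\label{sec:reg}

We say that a weak solution has \emph{size at most $R$} if $\sup_t\|U(t)\|_\Es+\int_0^T\D\leq R$. Constants $c,C>0$ may depend on $R$, $T$, $\Omega$ and the coefficients. We use without comment that $M$ and $\phi$ are bounded in $L^\infty(0,T;L^q)$ for all $q<\infty$. Condition \eqref{Init} is not used before Section~\ref{sec:energy}, so the results up to that point also apply on subintervals of $[0,T]$.

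\subsection{Second derivatives}

\begin{lem}\label{Lem:Ell}
Let $\|M\|_{1,2}+\|\phi\|_{1,2}\leq R$ and $f,g\in L^2$. Assume that
\[
\io\xi(\phi)\nabla M\cdot\nabla\Psi=-\io g\cdot\Psi,\qquad\io\Bigl(\eta\nabla\phi\cdot\nabla\chi+\frac12\xi'(\phi)|\nabla M|^2\chi\Bigr)=\io f\chi
\]
for all $\Psi\in W^{1,2}$ and $\chi\in C^1(\overline\Omega)$. Then $M,\phi\in W^{2,2}_n$ and
\[
\|M\|_{2,2}+\|\phi\|_{2,2}\leq CL,\qquad L:=1+\|f\|_2+\|g\|_2.
\]
\end{lem}

\begin{proof}
Let $p\in(2,3)$ be the exponent of Lemma~\ref{Lem:Standard}(a). Let $J$ be the smoothing operator of Lemma~\ref{Lem:Moll} with $\eps=1/L$.

The function $M-g=-\dvr(\xi(\phi)\nabla M)+M$ has norm at most $C$ in $(W^{1,2})'$ and at most $CL$ in $L^2$. Hence
\[
\Bigl|\io(M-g)\cdot\Psi\Bigr|\leq C\|J\Psi\|_{1,2}+CL\|\Psi-J\Psi\|_2\leq CL^{1-2/p}\|\Psi\|_{1,p'}.
\]
Lemma~\ref{Lem:Standard}(a) gives $\|M\|_{1,p}\leq CL^{1-2/p}$.

Next write $\phi=\phi_1+\phi_2$, where, with zero Neumann data,
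\[
\phi_1-\eta\Delta\phi_1=-\tfrac12\xi'(\phi)|\nabla M|^2,\qquad\phi_2-\eta\Delta\phi_2=f+\phi.
\]
Define $q>2$ by $1/q=2/p-1/2$, so that $2-4/p=1-2/q$. Lemma~\ref{Lem:Standard}(b) yields
\[
\|\nabla\phi_1\|_q\leq C\|\phi_1\|_{2,p/2}\leq CL^{1-2/q},\qquad\|\phi_2\|_{2,2}\leq CL.
\]
From $\nabla\phi=J\nabla\phi+(1-J)\nabla\phi_1+(1-J)\nabla\phi_2$ and Lemma~\ref{Lem:Moll} we obtain
\begin{equation}\label{phiq}
\|\nabla\phi\|_q\leq CL^{1-2/q}\|\nabla\phi\|_2+C\|\nabla\phi_1\|_q+CL^{-2/q}\|\phi_2\|_{2,2}\leq CL^{1-2/q}.
\end{equation}

Testing the first equation with $\Psi/\xi(\phi)$, $\Psi\in C^1(\overline\Omega)$, shows that $M$ is a weak solution of the Neumann problem
\[
\Delta M=\xi(\phi)^{-1}\bigl(g-\xi'(\phi)(\nabla\phi\cdot\nabla)M\bigr).
\]
The right hand side lies in $L^r$ with $1/r=1/2+1/q$. If it lies in some $L^r$ with $1<r<2$, then $M\in W^{2,r}$. By Sobolev's embedding it then lies in $L^{\tilde r}$ with $1/\tilde r=\max\{1/2,\,1/r-(1/2-1/q)\}$. After finitely many steps we reach $M\in W^{2,2}_n$. Now \eqref{phiq} and the Gagliardo--Nirenberg inequality give
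\[
\|M\|_{2,2}\leq CL+C\|\nabla\phi\|_q\|\nabla M\|_{2q/(q-2)}\leq CL+CL^{1-2/q}\|M\|_{2,2}^{2/q}.
\]
Thus $\|M\|_{2,2}\leq CL$. By \eqref{interp} we have $\||\nabla M|^2\|_2\leq CL$, and the claim for $\phi$ follows.
\end{proof}

\begin{lem}\label{Lem:H2}
A weak solution of size at most $R$ satisfies $M(t),\phi(t)\in W^{2,2}_n$ and
\begin{equation}\label{H2}
\|M\|_{2,2}^2+\|\phi\|_{2,2}^2+\|\mu\|_{1,2}^2+\|v\|_4^4+\|\nabla M\|_4^4+\|\nabla\phi\|_4^4+\|\tder U\|_\Hs^2\leq C(1+\D)
\end{equation}
for a.e.\ $t$. With $S_{ij}=\xi(\phi)\partial_iM\cdot\partial_jM+\eta\partial_i\phi\,\partial_j\phi$ we have
\begin{equation}\label{Stress}
\langle\tder v,w\rangle+\nu\io\nabla v\cdot\nabla w=\io(v\otimes v+S)\cdot\nabla w\qquad\text{for all }w\in V.
\end{equation}
\end{lem}

\begin{proof}
The choice $\chi=1$ in \eqref{Wmu} bounds the mean of $\mu$, which gives the estimate for $\mu$. For a.e.\ $t$ we apply Lemma~\ref{Lem:Ell} with
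\[
g=H+\xi(\phi)W'(M),\qquad f=\mu-F'(\phi)-\xi'(\phi)W(M).
\]
The $L^4$ bounds then follow from \eqref{interp}. The regularity obtained justifies the identity
\[
(\dvr S)_j=H\cdot\partial_jM-\mu\partial_j\phi+\partial_j\Bigl(\xi(\phi)e(M)+\frac\eta2|\nabla\phi|^2+F(\phi)\Bigr)\quad\text{in }L^{3/2},
\]
which turns \eqref{Wv} into \eqref{Stress}. The bound on $\tder U$ follows from the equations and the $L^4$ bounds.
\end{proof}

Consequently $v\in C([0,T];L^2)$ and $M\in C([0,T];W^{1,2})$. Also, \eqref{Wv}--\eqref{Wmu} hold for a.e.\ $t$ with all $w\in V$ and $\Psi,\chi\in W^{1,2}$.

\subsection{Propagation of higher integrability}
For $\delta\in(0,\frac12]$ we call $\omega\in C^1([0,\infty))$ \emph{admissible} if
\[
\omega(0)=1,\qquad0\leq(1+s)\omega'(s)\leq\delta\omega(s)\quad\text{for all }s\geq0.
\]
Then $1\leq\omega(s)\leq(1+s)^\delta$. We put $I_\omega(t)=\io\omega(|\nabla M(t)|^2)|\nabla M(t)|^2$.

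\begin{lem}\label{Lem:Weight}
There is $\delta=\delta(\Omega,c_1,c_2)\in(0,\frac12]$ such that every weak solution of size at most $R$ satisfies
\[
I_\omega(t)\leq C\bigl(1+I_\omega(\tau)\bigr)\qquad\text{for }0\leq\tau\leq t\leq T
\]
and all admissible $\omega$. The constant $C$ does not depend on $\omega$.
\end{lem}

\begin{proof}
The weights $(k+1)\omega/(k+\omega)$ are bounded and admissible, and they increase to $\omega$ as $k\to\infty$. So we may assume that $\omega$ is bounded. We abbreviate $\omega(|\nabla M|^2)$ by $\omega$ and set $Y=\sqrt\omega\,\nabla M$ and $Q=\|\sqrt\omega\,\nabla^2M\|_2$. Admissibility gives
\begin{equation}\label{wgrad}
|\nabla\sqrt\omega|\,|\nabla M|\leq\delta\sqrt\omega\,|\nabla^2M|,\qquad|\dvr(\omega\nabla M)-\omega\Delta M|\leq2\delta\omega|\nabla^2M|.
\end{equation}
For a.e.\ $t$ the fields $\sqrt\omega\,\nabla M_j$ belong to $W^{1,2}$ and are tangential on $\partial\Omega$. Lemma~\ref{Lem:Standard}(d) and \eqref{wgrad} yield
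\[
(1-\delta)Q\leq\|\nabla Y\|_2\leq C_\Omega\bigl(\|\sqrt\omega\,\Delta M\|_2+2\delta Q+\|Y\|_2\bigr).
\]
Hence, for $\delta$ small in terms of $\Omega$,
\begin{equation}\label{wcoerc}
\|\sqrt\omega\,\Delta M\|_2^2\geq c_\Omega Q^2-\|Y\|_2^2,\qquad\|\nabla Y\|_2\leq2Q.
\end{equation}

Let $\Phi(s)=\int_0^s\omega$. Then $\Phi(s)\leq s\omega(s)\leq2\Phi(s)$. The function $y(t)=\io\Phi(|\nabla M|^2)$ is absolutely continuous, with
\[
y'=-2\io\tder M\cdot\dvr(\omega\nabla M).
\]
This follows by mollifying $M\in L^2(0,T;W^{2,2}_n)\cap W^{1,2}(0,T;L^2)$ in time. The limit passage is possible because $\dvr(\omega\nabla M)$ is linear in $\nabla^2M$, with coefficients that are bounded continuous functions of $\nabla M$.

We insert $\tder M=\xi(\phi)\Delta M+(b\cdot\nabla)M-\xi(\phi)W'(M)$, where $b=\xi'(\phi)\nabla\phi-v$. By \eqref{wgrad},
\[
\tfrac12y'+c_1\|\sqrt\omega\,\Delta M\|_2^2\leq3c_2\delta Q^2+CQ\bigl(\|b\|_4\|Y\|_4+\|\sqrt\omega\,W'(M)\|_2\bigr).
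\]
We decrease $\delta$ so that $3c_2\delta\leq c_1c_\Omega/2$. Since $\omega\leq1+|\nabla M|$, the last norm is bounded by $C$. Moreover $\|Y\|_4^2\leq C\|Y\|_2(\|Y\|_2+Q)$. Using \eqref{wcoerc}, Young's inequality and \eqref{H2}, we arrive at
\[
y'\leq C(1+\|b\|_4^4)(1+y)\leq C(1+\D)(1+y).
\]
Gronwall's lemma finishes the proof.
\end{proof}

We fix this $\delta$ and put $p_0=2+2\delta$. The weight $(1+s)^\delta$ gives
\begin{equation}\label{Lp}
\|\nabla M(t)\|_{p_0}\leq C\bigl(1+\|\nabla M(\tau)\|_{p_0}\bigr)\qquad\text{for }\tau\leq t.
\end{equation}
By \eqref{H2} there is $\tau\in(0,t)$ with $\|M(\tau)\|_{2,2}^2\leq C/t$. Therefore
\begin{equation}\label{Smooth}
\|\nabla M(t)\|_{p_0}\leq Ct^{-1/2}\qquad\text{for }0<t\leq T.
\end{equation}

\subsection{The magnetic energy density as a potential}
We call a weak solution \emph{form bounded} on an interval $I$ if for each $\eps>0$ there is $C_\eps$ such that
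\begin{equation}\label{FB}
\io|\nabla M(t)|^2\chi^2\leq\eps\|\nabla\chi\|_2^2+C_\eps\|\chi\|_{-1}^2\qquad\text{for all }\chi\in X,\ t\in I.
\end{equation}

\begin{lem}\label{Lem:FB}
If $\|\nabla M\|_{p_0}$ is bounded on $I$, then \eqref{FB} holds with constants controlled by this bound. In particular, every weak solution is form bounded on $[\tau,T]$ for $\tau>0$. If \eqref{LlogL} holds with $\gamma=1$, every weak solution is form bounded on $[0,T]$.
\end{lem}

\begin{proof}
The first claim follows from the H\"older and Gagliardo--Nirenberg inequalities and \eqref{interp}. The second then follows from \eqref{Smooth}.

For the third, let $k\geq1$ and $0<\theta\leq1/k$, and set
\[
\omega(s)=h\bigl((1+s)^\delta\bigr),\qquad h(z)=1+k\log\bigl(1+\theta(z-1)\bigr).
\]
On $[1,\infty)$ the function $h$ is concave, with $h(1)=1$ and $0\leq h'\leq1$. Hence $zh'(z)=(z-1)h'(z)+h'(z)\leq h(z)$, so $\omega$ is admissible. By \eqref{LlogL} and dominated convergence we can choose $\theta=\theta(k)$ such that $I_\omega(0)\leq\|\nabla M_0\|_2^2+1$. Lemma~\ref{Lem:Weight} gives $\sup_tI_\omega(t)\leq C$, with $C$ independent of $k$. Since $\omega(s)/\log s\to k\delta$ as $s\to\infty$, there is $s_k\geq k^2$ such that $A=|\nabla M(t)|^2$ satisfies
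\[
\int_{\{A>s_k\}}A\log A\leq\frac Ck\qquad\text{for all }t\in[0,T].
\]
Let $\|\chi\|_{1,2}=1$ and let $c_0$ be as in Lemma~\ref{Lem:Standard}(e). At a point where $A>s_k$, either $c_0\chi^2\leq2\log A$ or $A<e^{c_0\chi^2/2}$. In the first case $A\chi^2\leq CA\log A$. In the second case $A\chi^2\leq k^{-1}A^{3/2}\chi^2\leq Ck^{-1}e^{c_0\chi^2}$. Integration and homogeneity give
\[
\io A\chi^2\leq\frac Ck\|\chi\|_{1,2}^2+s_k\|\chi\|_2^2\qquad\text{for all }\chi\in W^{1,2}.
\]
As $k$ is arbitrary, \eqref{FB} follows from Poincar\'e's inequality and \eqref{interp}.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{sec:uniq}

\subsection{Stability and uniqueness}

\begin{lem}\label{Lem:Stab}
Let $U_1,U_2$ be weak solutions of size at most $R$ that are form bounded on $[t_0,t_1]$, with $\io\phi_1=\io\phi_2$. Then
\[
\sup_{[t_0,t_1]}\|U_1-U_2\|_\Hs^2+\int_{t_0}^{t_1}\|U_1-U_2\|_\Es^2\leq C\|U_1(t_0)-U_2(t_0)\|_\Hs^2,
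\]
where $C$ depends also on the constants in \eqref{FB}.
\end{lem}

\begin{proof}
Write $U_1-U_2=(u,m,\psi)$. Let $w\in V$ solve the Stokes problem with right hand side $u$. Then $\|\nabla w\|_2=\|u\|_{V'}$ and $\|w\|_{2,2}\leq C\|u\|_2$. Set
\begin{gather*}
y=\|\nabla w\|_2^2+\|m\|_2^2+\|\psi\|_{-1}^2,\qquad z^2=\|u\|_2^2+\|m\|_{1,2}^2+\|\nabla\psi\|_2^2,\\
P=1+\sum_{i=1,2}\bigl(|\nabla M_i|+|M_i|^4+|\phi_i|^2\bigr),\qquad B=P+\sum_{i=1,2}\bigl(|v_i|+|\nabla\phi_i|\bigr).
\end{gather*}
By \eqref{H2}, $\int_{t_0}^{t_1}\|B\|_4^4\leq C$. The polynomial terms in $P$ are bounded in $L^\infty(t_0,t_1;L^4)$. Together with \eqref{FB} this gives
\begin{equation}\label{Ppsi}
\|P\psi\|_2^2\leq\eps z^2+C_\eps y\qquad\text{for every }\eps>0.
\end{equation}
We test the differences of \eqref{Stress}, \eqref{WM}, \eqref{Wphi} and \eqref{Wmu} with $w$, $m$, $N\psi$ and $\psi$, respectively. Using \eqref{XiAssum} and $\io(v_1\cdot\nabla)m\cdot m=0$, we find
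\begin{align*}
\frac12\ddt\|\nabla w\|_2^2+\nu\|u\|_2^2&\leq C\io\bigl(|u|+|\nabla m|+|\nabla\psi|+P|\psi|\bigr)B|\nabla w|,\\
\frac12\ddt\|m\|_2^2+c_1\|\nabla m\|_2^2&\leq C\io\Bigl(P|\psi||\nabla m|+\bigl(|u|+|m|+|\psi|\bigr)B|m|\Bigr),\\
\frac12\ddt\|\psi\|_{-1}^2+\eta\|\nabla\psi\|_2^2&\leq C\io\Bigl(\bigl(P|\psi|+|m|+|\nabla m|\bigr)P|\psi|+\bigl(|u|+|\psi|\bigr)B|\nabla N\psi|\Bigr).
\end{align*}
Let $\Theta=|\nabla w|+|m|+|\nabla N\psi|$. By \eqref{interp}, $\|B\Theta\|_2^2\leq C\|B\|_4^2\,y^{1/2}z$. Adding the three inequalities gives
\[
y'+cz^2\leq Cy+C\bigl(z+\|P\psi\|_2\bigr)\bigl(\|P\psi\|_2+\|B\Theta\|_2\bigr).
\]
Young's inequality and \eqref{Ppsi} with small $\eps$ lead to
\begin{equation}\label{StabODE}
y'+cz^2\leq C(1+\|B\|_4^4)\,y,
\end{equation}
and Gronwall's lemma applies.
\end{proof}

Lemmas~\ref{Lem:FB} and~\ref{Lem:Stab} prove part (iii).

\subsection{Strong solutions}
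By \eqref{H2}, $U\in W^{1,2}(0,T;\Hs)$. Hence almost every $\tau\in(0,T)$ satisfies
\begin{equation}\label{Diff}
\|U(\tau+h)-U(\tau)\|_\Hs=O(h)\qquad\text{as }h\to0_+.
\end{equation}
It suffices to prove \eqref{Strong} for such $\tau$. We apply Lemma~\ref{Lem:Stab} to $U(\cdot+h)$ and $U$ on $[\tau,T-h]$, divide by $h^2$ and let $h\to0$. This gives
\begin{equation}\label{Ut}
\tder U\in L^\infty(\tau,T;\Hs)\cap L^2(\tau,T;\Es).
\end{equation}
Next we take $w=v$ in \eqref{Wv} and $\chi=\mu$ in \eqref{Wphi}, and we multiply $\tder M+(v\cdot\nabla)M=H$ by $-H$. In the sum the transport terms cancel, so that
\begin{equation}\label{Dident}
\langle\tder v,v\rangle-\io\tder M\cdot H+\langle\tder\phi,\mu\rangle=-\D\qquad\text{for a.e.\ }t.
\end{equation}
By \eqref{Ut} and \eqref{H2}, this implies $\D\leq C(1+\D)^{1/2}$ a.e.\ in $(\tau,T)$. Thus $\D\in L^\infty(\tau,T)$.

Now \eqref{H2} and \eqref{Ut} yield all of \eqref{Strong} except $v\in L^2(\tau,T;W^{2,2})$. For this, note that $H=\tder M+(v\cdot\nabla)M\in L^2(\tau,T;L^4)$. Therefore
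\[
\mu\nabla\phi-(\nabla M)^\top H-\tder v\in L^2(\tau,T;L^2),\qquad(v\cdot\nabla)v\in L^\infty(\tau,T;L^{3/2}).
\]
Lemma~\ref{Lem:Standard}(c) gives $v\in L^2(\tau,T;W^{2,3/2})$. Then $(v\cdot\nabla)v\in L^2(\tau,T;L^2)$, and a second application gives the claim.

Suppose finally that the datum has the additional regularity in (ii). Then $U$ is form bounded on $[0,T]$. The constant function $U_2\equiv U_0$ is also form bounded. It solves \eqref{Stress}, \eqref{WM} and \eqref{Wphi}, with $\mu_2$ defined by \eqref{Wmu}, up to a fixed source term in $\Hs$. The proof of Lemma~\ref{Lem:Stab} applies to $U$ and $U_2$ and gives \eqref{StabODE} with an extra term $Cy^{1/2}$ on the right. Since $y(0)=0$, we get $y(h)^{1/2}\leq Ch$. This is \eqref{Diff} for $\tau=0$, and part (ii) follows.

\subsection{The energy identity}\label{sec:energy}
By \eqref{Strong}, $U\in C((0,T];\Es)$, and \eqref{Init} gives continuity at $t=0$. On $[\tau,T]$ the regularity \eqref{Strong} allows us to differentiate $E(U)$ by the chain rule. The derivative is the left hand side of \eqref{Dident}. Hence $E(U(t))+\int_\tau^t\D=E(U(\tau))$. Since $E$ is continuous on $\Es$, the limit $\tau\to0$ yields \eqref{EnId}. Together with Lemma~\ref{Lem:H2} this proves part (i). \qed

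\section{Proof of Theorem~\ref{Thm:Non}}\label{sec:non}

We may assume $0\in\Omega$. We may also assume $T\geq1$: by Theorem~\ref{Thm:Main}(iii), solutions that differ at a time $T_0$ differ at every time in $(0,T_0]$. We write
\[
r=|x|,\qquad\xi_*=\xi(\phi_*),\qquad\beta=-\tfrac12\xi''(\phi_*),\qquad\ell=\ell(t)=\log(1/\sqrt t),\qquad\kappa=\kappa(t)=t^{-15/8}.
\]

\subsection{The initial datum and its heat extension}
Fix $j\in C^\infty(\R)$ with $0\leq j'\leq1$, $j=0$ on $(-\infty,0]$ and $j'=1$ on $[1,\infty)$. Let $k\geq1$ be so large that the closed disc of radius $r_0=\exp(-e^k)$ about $0$ lies in $\Omega$. Define
\[
M_0=(\cos\vartheta,\sin\vartheta,0),\qquad\vartheta=b\,j\bigl(\log\log(1/r)-k\bigr)\ \text{ for }r<r_0,\qquad b=32\sqrt{\eta/\beta},
\]
and $M_0=\overline M:=(1,0,0)$ for $r\geq r_0$. For $0<r<r_0$ we have
\begin{equation}\label{M0}
|\nabla M_0|\leq\frac b{r\log(1/r)},\qquad|\nabla^2M_0|\leq\frac C{r^2\log(1/r)},
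\end{equation}
with equality in the first bound for small $r$. In the variable $s=\log(1/r)$, the integral in \eqref{LlogL} is at most $C\int_1^\infty s^{\gamma-2}\,ds$ for $\gamma\geq0$. Thus \eqref{LlogL} holds for all $\gamma<1$. Also $\|\nabla M_0\|_2^2\leq2\pi b^2e^{-k}$, so $M_0\to\overline M$ in $W^{1,2}$ as $k\to\infty$. From now on $k$ is fixed, and constants may depend on $M_0$.

Let $\sigma$ be a smooth radial cutoff, supported in a disc inside $\Omega$ and equal to $1$ near $\{r\leq r_0\}$. With the heat semigroup of $\R^2$ we set
\[
G(t)=\overline M+\sigma\,e^{\xi_*t\Delta}(M_0-\overline M).
\]
On the support of $1-\sigma$, the heat extension of $M_0-\overline M$ and all its derivatives are $O(t)$. Since $\nabla M_0\in L^2$, the standard heat estimates give, for $0<t\leq1$,
\begin{equation}\label{G}
\begin{gathered}
\|G\|_{1,2}+\|\tder G-\xi_*\Delta G\|_2\leq C,\qquad\int_0^1\|\Delta G\|_2^2\leq C,\\
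t^{1/2}\|\nabla G\|_\infty+t\|\Delta G\|_\infty+t^{3/2}\|\tder\nabla G\|_\infty\leq C.
\end{gathered}
\end{equation}
As $G$ is radial, $(\nabla G)^\top\Delta G$ is the gradient of a radial function. Hence
\begin{equation}\label{Radial}
\io\Delta G\cdot(w\cdot\nabla)G=0\qquad\text{for all }w\in V.
\end{equation}

\begin{lem}\label{Lem:Trunc}
Let $P_t=\mathbf 1_{\{r>\sqrt t\}}\nabla M_0$. For small $t$ and all $\chi\in X$,
\[
\|\chi(\nabla G(t)-P_t)\|_2\leq C\ell^{-1/2}\|\nabla\chi\|_2.
\]
\end{lem}

\begin{proof}
Let $\sigma_0\in C_c^\infty(\{r<1\})$ equal $1$ for $r\leq\frac12$, and put $\tilde P=(1-\sigma_0(x/\sqrt t))\nabla M_0$. By \eqref{M0},
\[
\|\tilde P-P_t\|_2\leq\frac C\ell,\qquad\|\nabla M_0-\tilde P\|_1\leq\frac{C\sqrt t}\ell,\qquad\|\nabla\tilde P\|_2^2\leq C\int_{\sqrt t/2}^{r_0}\frac{dr}{r^3\log^2r}\leq\frac C{t\ell^2}.
\]
For the last bound, split the integral at $r=t^{1/4}$. On $\R^2$ we have
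\[
\|e^{\xi_*t\Delta}f\|_2\leq Ct^{-1/2}\|f\|_1,\qquad\|e^{\xi_*t\Delta}f-f\|_2\leq Ct^{1/2}\|\nabla f\|_2.
\]
We apply these to $\nabla M_0-\tilde P$ and to $\tilde P$, respectively. It follows that $Y=\nabla G(t)-P_t$ satisfies $\|Y\|_2\leq C/\ell$. Also $\|Y\|_\infty\leq Ct^{-1/2}=Ce^\ell$. By H\"older's inequality and Lemma~\ref{Lem:Standard}(e),
\[
\|\chi Y\|_2\leq\|Y\|_2^{1-1/\ell}\|Y\|_\infty^{1/\ell}\|\chi\|_{2\ell}\leq C\ell^{-1}\ell^{1/2}\|\nabla\chi\|_2.\qedhere
\]
\end{proof}

\subsection{A spectral gap}
On $X$ consider the form
\[
q_t(\chi,\tilde\chi)=\io\bigl(\eta\nabla\chi\cdot\nabla\tilde\chi-\beta|\nabla G(t)|^2\chi\tilde\chi\bigr),\qquad q_t(\chi)=q_t(\chi,\chi),
\]
and the norm $[\chi]_t^2=\|\nabla\chi\|_2^2+t^{-2}\|\chi\|_{-1}^2$. From \eqref{interp} and \eqref{G} we obtain
\begin{equation}\label{Garding}
\|\chi\|_2^2\leq t[\chi]_t^2,\qquad\|\chi\|_4^2\leq Ct^{1/2}[\chi]_t^2,\qquad q_t(\chi)\geq\frac\eta2[\chi]_t^2-Ct^{-2}\|\chi\|_{-1}^2.
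\end{equation}
The space $X$ embeds compactly into its completion under $\|\cdot\|_{-1}$. So $q_t$ has eigenvalues $\lambda_1(t)\leq\lambda_2(t)\leq\dots$ relative to $(\cdot,\cdot)_{-1}$, given by the min-max principle.

\begin{lem}\label{Lem:Gap}
There is $T_1\in(0,1)$ such that $\lambda_1(t)\leq-2\kappa$ and $\lambda_2(t)\geq-\kappa/2$ for $0<t\leq T_1$.
\end{lem}

\begin{proof}
Put $\rho=\kappa^{-1/4}=t^{15/32}$ and $L=\ell/16$. Then $\log(1/\rho)=15L$ and $\log(\rho/\sqrt t)=L$. The variable $z=\log(\rho/r)$ and the polar angle $\theta$ map the annulus $\{\sqrt t<r<\rho\}$ conformally onto the cylinder $(0,L)\times\mathbb S^1$. In particular, Dirichlet integrals are preserved. For small $t$, we have on this annulus
\begin{equation}\label{Cyl}
\beta|P_t|^2\,dx=\frac{1024\,\eta}{(15L+z)^2}\,dz\,d\theta,\qquad\frac4{L^2}\leq\frac{1024}{(15L+z)^2}\leq\frac{\pi^2}{2L^2}.
\end{equation}

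\emph{The first eigenvalue.} Let $\chi_0=\min\{\log_+(\rho/r),L\}$. Then $\io\chi_0\leq C\rho^2$ and $\|\chi_0\|_2\leq C\rho$. Fix a smooth function $\sigma_1$ with integral $1$ and support in $\{1<r<2\}$, and set
\[
\chi=\chi_0-\Bigl(\rho^{-2}\io\chi_0\Bigr)\sigma_1(x/\rho)\in X.
\]
Then $\|\nabla\chi\|_2^2\leq2\pi L+C$. Poincar\'e's inequality on $\{r<2\rho\}$ gives $\|\chi\|_{-1}\leq C\rho\|\chi\|_2\leq C\rho^2$, that is, $\kappa\|\chi\|_{-1}^2\leq C$. By \eqref{Cyl},
\[
\beta\|\chi P_t\|_2^2\geq\frac{8\pi\eta}{L^2}\int_0^Lz^2\,dz=\frac{8\pi}3\eta L.
\]
Lemma~\ref{Lem:Trunc} gives $\|\chi\nabla G\|_2\geq\|\chi P_t\|_2-C$. Therefore
\[
q_t(\chi)+2\kappa\|\chi\|_{-1}^2\leq-\frac{2\pi}3\eta L+C\sqrt L,
\]
which is negative for small $t$.

\emph{The second eigenvalue.} Let $\chi\in X$ have zero mean on the cylinder with respect to $dz\,d\theta$. This is one linear condition. For $L\geq\pi$, the first nonzero Neumann eigenvalue of the cylinder is $\pi^2/L^2$. Hence \eqref{Cyl} implies
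\[
\beta\int_{\{r<\rho\}}|P_t|^2\chi^2\leq\frac\eta2\|\nabla\chi\|_2^2.
\]
For $r\geq\rho$ we have $|P_t|^2\leq C(\rho\ell)^{-2}=C\ell^{-2}\kappa^{1/2}$. By \eqref{interp},
\[
\int_{\Omega\cap\{r\geq\rho\}}|P_t|^2\chi^2\leq C\ell^{-2}\bigl(\|\nabla\chi\|_2^2+\kappa\|\chi\|_{-1}^2\bigr).
\]
Lemma~\ref{Lem:Trunc} yields $\|\chi\nabla G\|_2^2\leq\frac32\|\chi P_t\|_2^2+C\ell^{-1}\|\nabla\chi\|_2^2$. Altogether, for small $t$,
\[
q_t(\chi)\geq\Bigl(\frac\eta4-\frac C\ell\Bigr)\|\nabla\chi\|_2^2-\frac C{\ell^2}\kappa\|\chi\|_{-1}^2\geq-\frac\kappa2\|\chi\|_{-1}^2.\qedhere
\]
\end{proof}

In particular, $\lambda_1$ is simple. The form $q_t$ depends smoothly on $t>0$. By the implicit function theorem, $\lambda_1$ is of class $C^1$ and has an eigenfunction $\zeta\in C^1((0,T_1];X)$ with $\|\zeta\|_{-1}=1$. We decompose $\chi\in X$ as $\chi=a\zeta+\chi^\perp$, where $a=(\chi,\zeta)_{-1}$, and define
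\[
\hat\chi=a\zeta-\chi^\perp,\qquad\B_t(\chi)=(-\lambda_1-\kappa)a^2+q_t(\chi^\perp)+\kappa\|\chi^\perp\|_{-1}^2.
\]
Clearly $\B_t(\hat\chi)=\B_t(\chi)$.

\begin{lem}\label{Lem:B}
For $0<t\leq T_1$ and $\chi\in X$,
\begin{gather}
\B_t(\chi)\geq\frac\kappa2\|\chi\|_{-1}^2,\qquad\B_t(\chi)\geq q_t(\chi),\qquad[\chi]_t^2\leq Ct^{-1/8}\B_t(\chi),\label{Bcoerc}\\
[\zeta]_t\leq Ct^{-1},\qquad\|\zeta'\|_{-1}\leq Ct^{-9/8}.\label{zeta}
\end{gather}
\end{lem}

\begin{proof}
The first two bounds follow from Lemma~\ref{Lem:Gap} and $q_t(\chi)=\lambda_1a^2+q_t(\chi^\perp)$. Combined with \eqref{Garding}, they give the third, since $t^{-2}/\kappa=t^{-1/8}$. The bound on $[\zeta]_t$ follows from \eqref{Garding} and $q_t(\zeta)<0$.

We differentiate $q_t(\zeta,\chi)=\lambda_1(\zeta,\chi)_{-1}$ in $t$ and then take $\chi=\zeta'$. Since $(\zeta,\zeta')_{-1}=0$, we obtain
\[
\B_t(\zeta')\leq q_t(\zeta')-\lambda_1\|\zeta'\|_{-1}^2=\beta\io\tder|\nabla G|^2\,\zeta\zeta'\leq Ct^{-2}\|\zeta\|_2\|\zeta'\|_2\leq Ct^{-2}[\zeta']_t.
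\]
Thus $[\zeta']_t\leq Ct^{-17/8}$, which implies the last bound.
\end{proof}

\subsection{Solutions starting at a positive time}
Let $0<s<T_1$ and $0\leq\eps\leq s^4$. Let $U_{s,\eps}=(v,M,\phi)$ be the weak solution on $[s,s+T]$ with
\[
U_{s,\eps}(s)=\bigl(0,\,G(s),\,\phi_*+\eps\zeta(s)\bigr).
\]
It is unique by Theorem~\ref{Thm:Main}. By \eqref{G} and \eqref{zeta}, these data are bounded in $\Es$, and they tend to $U_0=(0,M_0,\phi_*)$ in $\Es$ as $s\to0$. By \eqref{EnId}, all these solutions have size at most a fixed $R$. From \eqref{Lp}, \eqref{Smooth} and \eqref{G} we get
\begin{equation}\label{Mp0}
\|\nabla M(t)\|_{p_0}\leq C\min\{s^{-1/2},(t-s)^{-1/2}\}\leq Ct^{-1/2}.
\end{equation}
We put $\psi=\phi-\phi_*$, which takes values in $X$, and $m=M-G$. In the next three lemmas we assume
\begin{equation}\label{Boot}
\|\psi(t)\|_{-1}\leq t^4\qquad\text{for }s\leq t\leq t_1,
\end{equation}
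where $t_1\leq T_1$. The constants are independent of $s$, $\eps$ and $t_1$. By \eqref{interp}, the energy bound and $\|\nabla\psi\|_2^2\leq\|\psi\|_2\|\Delta\phi\|_2$, assumption \eqref{Boot} implies
\begin{equation}\label{psismall}
\|\psi\|_2\leq Ct^2,\qquad\|\psi\|_4\leq Ct,\qquad\|\nabla\psi\|_2^2\leq Ct^2\|\Delta\phi\|_2.
\end{equation}

\begin{lem}\label{Lem:Close}
Under \eqref{Boot} we have $\|v(t)\|_2^2+\|\nabla m(t)\|_2^2\leq Ct$ on $[s,t_1]$.
\end{lem}

\begin{proof}
Write $H=\xi_*\Delta G+\xi(\phi)\Delta m+g$, where
\[
g=\xi'(\phi)(\nabla\phi\cdot\nabla)m+g_0,\qquad g_0=\xi'(\phi)(\nabla\psi\cdot\nabla)G+(\xi(\phi)-\xi_*)\Delta G-\xi(\phi)W'(M).
\]
By \eqref{G} and \eqref{psismall}, $\|g_0\|_2^2\leq C(1+t\|\Delta\phi\|_2)$. We test the equation for $m$ with $-\Delta m$, and \eqref{Wv} with $v$. In view of \eqref{G} and \eqref{Radial},
\begin{align*}
\frac12\ddt\|\nabla m\|_2^2+c_1\|\Delta m\|_2^2&\leq\|\Delta m\|_2\bigl(\|g\|_2+\|(v\cdot\nabla)M\|_2+C\bigr),\\
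\frac12\ddt\|v\|_2^2+\nu\|\nabla v\|_2^2&=-\io\Bigl(\psi\nabla\mu\cdot v+(\xi(\phi)\Delta m+g)\cdot(v\cdot\nabla)M+\xi_*\Delta G\cdot(v\cdot\nabla)m\Bigr).
\end{align*}
Let $y=\|v\|_2^2+\|\nabla m\|_2^2$ and $z^2=\|\nabla v\|_2^2+\|\Delta m\|_2^2$. Since $\partial_nm=0$, we have $\|v\|_4^2+\|\nabla m\|_4^2\leq Cy^{1/2}z$. Young's inequality gives
\[
y'+cz^2\leq C\bigl(\|\nabla\phi\|_4^2+\|\nabla M\|_4^2+\|\Delta G\|_2\bigr)y^{1/2}z+C\bigl(1+\|g_0\|_2^2+\|\psi\|_4^2\|\nabla\mu\|_2^2\bigr).
\]
By \eqref{H2} and \eqref{psismall}, it follows that
\[
y'\leq C\bigl(1+\D+\|\Delta G\|_2^2\bigr)y+C(1+t\D).
\]
As $y(s)=0$, Gronwall's lemma yields $y(t)\leq Ct$.
\end{proof}

\begin{lem}\label{Lem:Rem}
Under \eqref{Boot}, for a.e.\ $t\in(s,t_1)$ and all $\chi\in X$,
\begin{equation}\label{Lin}
(\tder\psi,\chi)_{-1}=-q_t(\psi,\chi)+\mathcal R(\chi),\qquad|\mathcal R(\chi)|\leq Ct^{1/4}[\psi]_t[\chi]_t.
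\end{equation}
\end{lem}

\begin{proof}
We test \eqref{Wphi} with $N\chi$ and \eqref{Wmu} with $\chi$. With $A=|\nabla M|^2-|\nabla G|^2$, this gives the identity in \eqref{Lin} with
\begin{align*}
\mathcal R(\chi)={}&\io\psi v\cdot\nabla N\chi-\io\bigl(F'(\phi)-F'(\phi_*)+\xi'(\phi)W(M)\bigr)\chi\\
&-\io\bigl(\tfrac12\xi'(\phi)+\beta\psi\bigr)|\nabla G|^2\chi-\frac12\io\xi'(\phi)A\chi.
\end{align*}
The assumptions on $\xi$ give $|\xi'(\phi)|\leq C|\psi|$ and $|\frac12\xi'(\phi)+\beta\psi|\leq C\psi^2$. By \eqref{psismall} and \eqref{Garding}, the first three integrals are therefore bounded by
\[
C(1+t^{-1}\|\psi\|_2)\|\psi\|_4\|\chi\|_4\leq Ct^{1/2}[\psi]_t[\chi]_t.
\]
Lemma~\ref{Lem:Close} gives $\|A\|_1\leq Ct^{1/2}$, while \eqref{Mp0} and \eqref{G} give $\|A\|_{p_0/2}\leq Ct^{-1}$. Define $p_1>1$ by $\frac1{p_1}=\frac56+\frac16\cdot\frac2{p_0}$. Interpolation yields $\|A\|_{p_1}\leq Ct^{5/12-1/6}=Ct^{1/4}$. So the last integral is bounded by
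\[
Ct^{1/4}\|\psi\|_{2p_1'}\|\chi\|_{2p_1'}\leq Ct^{1/4}\|\nabla\psi\|_2\|\nabla\chi\|_2.\qedhere
\]
\end{proof}

\begin{lem}\label{Lem:Cone}
There is $T_0\in(0,T_1]$, independent of $s$ and $\eps$, with the following property. If \eqref{Boot} holds with $t_1\leq T_0$, then
\begin{equation}\label{Growth}
t^{-4}\|\psi(t)\|_{-1}\leq3\,t_1^{-4}\|\psi(t_1)\|_{-1}\qquad\text{for }s\leq t\leq t_1.
\end{equation}
If in addition $\eps=0$, then $\psi=0$ on $[s,t_1]$.
\end{lem}

\begin{proof}
Write $\psi=a\zeta+\psi^\perp$ and $\B=\B_t(\psi)$. Consider the absolutely continuous function
\[
K=a^2-\|\psi^\perp\|_{-1}^2=2a^2-\|\psi\|_{-1}^2.
\]
We have $-q_t(\psi,\hat\psi)=-\lambda_1a^2+q_t(\psi^\perp)=\B+\kappa K$. Hence \eqref{Lin} gives
\[
\tfrac12K'=(\tder\psi,\hat\psi)_{-1}+2a(\psi,\zeta')_{-1}=\kappa K+\B+\mathcal R(\hat\psi)+2a(\psi,\zeta')_{-1}.
\]
By Lemmas~\ref{Lem:B} and~\ref{Lem:Rem},
\[
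|\mathcal R(\psi)|+|\mathcal R(\hat\psi)|\leq Ct^{1/8}\B,\qquad|a(\psi,\zeta')_{-1}|\leq Ct^{-9/8}\kappa^{-1}\B=Ct^{3/4}\B.
\]
For small $T_0$ we conclude that
\[
K'\geq2\kappa K+\B,\qquad\ddt\|\psi\|_{-1}^2=-2q_t(\psi)+2\mathcal R(\psi)\geq-3\B.
\]
Since $K(s)=\eps^2\geq0$, the solution stays in the cone $\{K\geq0\}$. Thus $Z=K+\frac16\|\psi\|_{-1}^2$ satisfies
\[
\tfrac16\|\psi\|_{-1}^2\leq Z\leq\tfrac76\|\psi\|_{-1}^2,\qquad Z'\geq2\kappa K+\tfrac12\B\geq2\kappa K+\tfrac\kappa4\|\psi\|_{-1}^2\geq\kappa Z.
\]
For small $T_0$ we have $\kappa\geq8/t$, so $t^{-8}Z$ is nondecreasing. This proves \eqref{Growth}, because $\sqrt7<3$.

Finally, for small $T_0$, \eqref{Lin} and \eqref{Garding} give $\ddt\|\psi\|_{-1}^2\leq Ct^{-2}\|\psi\|_{-1}^2$. Since $s>0$, Gronwall's lemma proves the last claim.
\end{proof}

\subsection{The shooting argument}
Fix $\theta\in[0,\frac13]$. We claim that for each $s\in(0,T_0)$ there is $\eps(s)\in[0,s^4]$ such that
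\begin{equation}\label{Target}
\|\psi_{s,\eps(s)}(T_0)\|_{-1}=\theta\,T_0^4.
\end{equation}
For fixed $s$, the map $\eps\mapsto U_{s,\eps}$ is continuous into $C([s,T_0];\Hs)$. This follows from \eqref{Mp0} and Lemmas~\ref{Lem:FB} and~\ref{Lem:Stab}. Hence the functions
\[
f(\eps)=\max_{s\leq t\leq T_0}t^{-4}\|\psi_{s,\eps}(t)\|_{-1},\qquad f_0(\eps)=T_0^{-4}\|\psi_{s,\eps}(T_0)\|_{-1}
\]
are continuous.

For $\eps=0$, Lemma~\ref{Lem:Cone} shows that $\psi$ vanishes as long as \eqref{Boot} holds. By continuity in time, \eqref{Boot} then holds up to $T_0$. So $f(0)=f_0(0)=0$. On the other hand, the value at $t=s$ shows that $f(s^4)\geq1$. Let $\eps_*$ be the smallest $\eps$ with $f(\eps)=1$. For this value \eqref{Boot} holds on $[s,T_0]$, and \eqref{Growth} gives $f_0(\eps_*)\geq\frac13$. The intermediate value theorem proves the claim.

\subsection{Passage to the limit and conclusion}
Take $s_n\to0$ and put $U_n(t)=U_{s_n,\eps(s_n)}(t+s_n)$ for $t\in[0,T]$. These are weak solutions of size at most $R$, and $U_n(0)\to U_0$ in $\Es$. By \eqref{H2} and the Aubin--Lions--Simon theorem \cite[Corollary 4]{Simon}, a subsequence satisfies
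\begin{alignat*}{2}
v_n&\to v&&\quad\text{in }C([0,T];V')\cap L^2(0,T;L^4),\\
(M_n,\phi_n)&\to(M,\phi)&&\quad\text{in }C([0,T];L^q)\cap L^2(0,T;W^{1,q})\text{ for all }q<\infty.
\end{alignat*}
Moreover, $\nabla v_n$, $\tder M_n$, $\mu_n$, $\nabla\mu_n$ and $H_n$ converge weakly in $L^2(Q_T)$. The strong convergences give $\xi(\phi_n)\nabla M_n\to\xi(\phi)\nabla M$ in $L^2(Q_T)$, which identifies the limit of $H_n$. They also give $\xi'(\phi_n)e(M_n)\to\xi'(\phi)e(M)$ in $L^1(Q_T)$. Every other product in \eqref{Wv}--\eqref{Wmu} contains at most one factor that converges only weakly. So the limit $U$ satisfies these identities.

The limit is bounded in $\Es$ and continuous in $\Hs$. Hence it is weakly continuous in $\Es$, with $U(0)=U_0$, and $U_n(t)\rightharpoonup U(t)$ in $\Es$ for every $t$. It remains to check \eqref{Init}. Put
\[
\Gamma(U)=\bigl(v,\sqrt{\xi(\phi)}\,\nabla M,\sqrt\eta\,\nabla\phi\bigr).
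\]
The map $\Gamma$ takes weakly convergent sequences in $\Es$ to weakly convergent sequences in $L^2$, and $E-\frac12\|\Gamma\|_2^2$ is sequentially weakly continuous. Thus \eqref{EnId} for $U_n$ implies $E(U(t))\leq E(U_0)$ for all $t$. As $t\to0_+$ we obtain
\[
\Gamma(U(t))\rightharpoonup\Gamma(U_0),\qquad\limsup\|\Gamma(U(t))\|_2\leq\|\Gamma(U_0)\|_2.
\]
So the convergence is strong. Since $\xi(\phi(t))\to\xi_*$ in measure and $\xi\geq c_1$, this yields \eqref{Init}.

Therefore $U$ is a weak solution with datum $(0,M_0,\phi_*)$. By \eqref{Target} and the convergence in $C([0,T];L^2)$,
\[
\|\phi(T_0)-\phi_*\|_{-1}=\lim_{n\to\infty}\|\phi_n(T_0-s_n)-\phi_*\|_{-1}=\theta\,T_0^4.
\]
Different values of $\theta\in[0,\frac13]$ give different solutions. This proves Theorem~\ref{Thm:Non}. \qed

\section{Further comments}\label{sec:comments}

\subsection{Strictly monotone exchange coefficients}
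Theorem~\ref{Thm:Non} shows that $\gamma=1$ is optimal over the class \eqref{XiAssum}. Its proof uses \eqref{Max} to keep the constant $\phi_*$ in equilibrium for every magnetization. For a strictly monotone $\xi$, such as the example in \cite{KMS1}, Theorem~\ref{Thm:Main} applies in full. We do not know whether the logarithmic condition can be removed for such a coefficient.

\subsection{Three dimensions and unmatched densities}
Lemma~\ref{Lem:Ell} and Lemma~\ref{Lem:FB} rely on two-dimensional scaling, and we make no claim about three dimensions. We have also not treated the singular potentials and unmatched densities of \cite{KMS2}.

\appendix
\section{}
The first lemma lists the known estimates used above. Part (a) is due to Gr\"oger \cite{Groger}. For (b), (c), (d) and (e) see, respectively, \cite[Chapter 2]{Grisvard}, \cite{AG}, \cite[Chapter I, Section 3]{GR} and \cite{Trudinger}.

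\begin{lem}\label{Lem:Standard}
Let $\Omega\subset\R^2$ be a bounded domain of class $C^{1,1}$ and let $1<r<\infty$.
\begin{enumerate}
\item[(a)] There are $p\in(2,3)$ and $C$, depending only on $\Omega,c_1,c_2$, with the following property. Let $a$ be measurable with $c_1\leq a\leq c_2$, and let $f\in(W^{1,p'})'$. If $u\in W^{1,2}$ satisfies $\io(a\nabla u\cdot\nabla\chi+u\chi)=\langle f,\chi\rangle$ for all $\chi\in W^{1,2}$, then $\|u\|_{1,p}\leq C\|f\|_{(W^{1,p'})'}$.
\item[(b)] A weak solution $u\in W^{1,2}$ of $\Delta u=f\in L^r$, $\partial_nu=0$, belongs to $W^{2,r}$, and $\|\nabla u\|_{1,r}\leq C\|f\|_r$. For $u-\eta\Delta u=f$, $\partial_nu=0$, one has $\|u\|_{2,r}\leq C\|f\|_r$.
\item[(c)] If $f\in L^r$ and $w\in V$ satisfy $\io\nabla w\cdot\nabla\tilde w=\io f\cdot\tilde w$ for all $\tilde w\in V$, then $\|w\|_{2,r}\leq C\|f\|_r$.
\item[(d)] If $Y\in W^{1,2}$ is a vector field with $Y\cdot n=0$ on $\partial\Omega$, then $\|\nabla Y\|_2\leq C(\|\dvr Y\|_2+\|\curl Y\|_2+\|Y\|_2)$.
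\item[(e)] There are $c_0,C>0$ such that $\io e^{c_0\chi^2}\leq C$ whenever $\|\chi\|_{1,2}\leq1$. Consequently $\|\chi\|_q\leq C\sqrt q\,\|\chi\|_{1,2}$ for $2\leq q<\infty$.
\end{enumerate}
\end{lem}

\begin{lem}\label{Lem:Moll}
For $0<\eps\leq1$ there is a linear operator $J$ such that, for $1<r\leq q<\infty$ with $d:=2/r-2/q<1$,
\[
\|Jf\|_q\leq C\eps^{-d}\|f\|_r,\qquad\|Jf\|_{1,q}\leq C\eps^{-d}\|f\|_{1,r},\qquad\|f-Jf\|_q\leq C\eps^{1-d}\|f\|_{1,r}.
\]
The constant depends only on $\Omega$, $r$ and $q$.
\end{lem}

\begin{proof}
Extend $f$ to $\R^2$ by an operator that is bounded on all the spaces $L^r$ and $W^{1,r}$, mollify at scale $\eps$, and restrict to $\Omega$. The first two bounds follow from Young's convolution inequality. So does the third, since $f-Jf$ is the convolution of the gradient of the extension with a kernel bounded by $C|x|^{-1}\mathbf 1_{\{|x|<\eps\}}$.
\end{proof}

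\end{document}
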